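\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{reml}[lem]{Remark}
\newtheorem{q}{Question}

\DeclareMathOperator{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\leg}[2]{\genfrac(){}{}{#1}{#2}}

\title{On elliptic curves with analytic rank $3$ or $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
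Naccarato proved, under the Riemann Hypothesis for the relevant $L$-functions, that infinitely many elliptic curves over $\Q$ have odd analytic rank between $3$ and $17$. Under the same kind of hypothesis we show that infinitely many have analytic rank either $3$ or $5$. For congruent number curves, the family treated by Naccarato, we lower the bound $17$ to $7$. We do not determine which of the remaining values occur.
\end{abstract}

\maketitle

\section{Prescribed ranks: a brief overview}

Let $E/\Q$ be an elliptic curve with conductor $N_E$. Write $r(E)$ for the rank of $E(\Q)$ and $\ran(E)$ for the order of vanishing of $L(E,s)$ at $s=1$. The Birch--Swinnerton-Dyer conjecture asserts that the two agree. By Gross--Zagier and Kolyvagin \cite{gz,kol},
\begin{equation}\label{eq:gzk}
\ran(E)\le1\quad\Longrightarrow\quad r(E)=\ran(E).
\end{equation}

\subsection{The analytic rank}
By \eqref{eq:gzk}, a curve with a point of infinite order and root number $+1$ has analytic rank at least $2$. Likewise, a curve with two independent points and root number $-1$ has analytic rank at least $3$. Families with such points are very sparse when ordered by conductor, and this makes it hard to bound their analytic ranks from above.

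Naccarato \cite{nac} obtained such bounds by averaging the explicit formula. Assuming the Riemann Hypothesis for the twists, he showed that every quadratic twist family contains infinitely many curves of analytic rank $2$ or $4$. For odd sign he found infinitely many congruent number curves with $3\le\ran\le17$.

\subsection{The algebraic rank}
More is known for $r(E)$, where descent supplies upper bounds. Zywina \cite{zy} proved that each of the values $0,\dots,4$ is attained infinitely often.

\subsection{Main results}
We are concerned with the odd case of the analytic problem.

\begin{q}\label{q1}
Are there infinitely many elliptic curves over $\Q$ of analytic rank $3$?
\end{q}

We fall short of answering Question \ref{q1}, and our upper bounds are conditional. What we prove is that the eight odd values left open in \cite{nac} can be reduced to two. For a nonzero integer $D$, put
\[
E_D:\ y^2=x^3-Dx.
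\]

\begin{teo}\label{main}
Assume the Riemann Hypothesis for $L(E_{u^4+v^4},s)$ for all integer pairs $(u,v)\neq(0,0)$. Then infinitely many of these curves have analytic rank $3$ or $5$. More precisely, for every $\epsilon>0$ and all large $Y$, the number of isomorphism classes of such curves with conductor at most $Y$ is $\gg_\epsilon Y^{1/4-\epsilon}$.
\end{teo}

\begin{teo}\label{cong}
Assume the Riemann Hypothesis for the $L$-functions of the congruent number curves $y^2=x^3-d^2x$. Then infinitely many of them have analytic rank $3$, $5$ or $7$.
\end{teo}

The analytic device behind both theorems is the two-variable Poisson summation of \cite[\S4]{nac}, used there for quadratic twists by a binary quartic form. It needs only that the Frobenius trace be invariant under scaling of the parameters, so it applies to quartic twists as well. The advantage of quartic twists is that four singular fibres already allow two independent sections. A quadratic twist with four singular fibres corresponds to a curve of genus one, and has rank at most $1$ over $\Q(t)$.

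\subsection{Notation and conventions}
The letter $p$ denotes a prime, and $p\ge5$ throughout. We write $e_m(x)=\exp(2\pi ix/m)$ and
\[
\widehat W(\xi)=\int_{\R^2}W(z)\exp(-2\pi i\,z\cdot\xi)\,dz.
\]
For $\xi=(\xi_1,\xi_2)$ we put $\xi^\perp=(\xi_2,-\xi_1)$. Implied constants may depend on the binary form and on the weight function under consideration.

\section{Ranks in quartic twist families}

\subsection{Basics of quartic twists}
The curves $E_D$ and $E_{D'}$ are isomorphic over $\Q$ exactly when $D/D'$ is a fourth power. The conductor exponent is at most $2$ at primes $p\ge5$ and is bounded at $2$ and $3$, so
\begin{equation}\label{eq:cond}
N_{E_D}\ll\prod_{p\mid D}p^2 .
\end{equation}
For any integer $D$ define
\[
A_p(D)=-\sum_{x\bmod p}\leg{x^3-Dx}{p}.
\]
This equals $a_p(E_D)$ if $p\nmid D$, and $0$ if $p\mid D$. In particular $|A_p(D)|\le2\sqrt p$. The substitution $x\mapsto\lambda^2x$ gives
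\begin{equation}\label{eq:inv}
A_p(\lambda^4D)=A_p(D)\qquad(p\nmid\lambda).
\end{equation}

If $p\equiv3\pmod4$, then $A_p(D)=0$. If $p\equiv1\pmod 4$, write $p=\pi\bar\pi$ with $\pi\in\Z[i]$ primary, and let $\chi$ be the quartic residue symbol modulo $\pi$. By \cite[Chapter 18, Theorem 5, and Chapter 9, \S9]{ir},
\begin{equation}\label{eq:cm}
A_p(D)=\bar\chi(D)\pi+\chi(D)\bar\pi,\qquad
J(\chi^2,\chi)=\chi(-1)J(\chi,\chi)=-\pi,
\end{equation}
where $J$ denotes the Jacobi sum.

\subsection{Known results}
We need the following two root number computations.

\begin{thm}\label{root}
\leavevmode
\begin{enumerate}
\item \textup{(Birch--Stephens \cite{bs})} Let $D>0$ be fourth-power-free with $D\equiv2\pmod{16}$, and suppose that every odd prime factor of $D$ is $1$ modulo $4$. Then $E_D$ has root number $-1$.
\item \textup{(see \cite[Chapter II]{kob})} Let $d>0$ be squarefree with $d\equiv6\pmod8$. Then $E_{d^2}$ has root number $-1$.
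\end{enumerate}
\end{thm}

We also use Silverman's specialization theorem \cite[Theorem C]{sil83}.

\begin{thm}\label{spec}
Let $\mathcal E/\Q(t)$ be an elliptic curve that is not isomorphic over $\overline\Q(t)$ to a constant curve. Then the specialization map $\mathcal E(\Q(t))\to\mathcal E_{t_0}(\Q)$ is injective for all but finitely many $t_0\in\Q$.
\end{thm}

Bounding average analytic ranks through the explicit formula goes back to Goldfeld \cite{gold}, Brumer \cite{br} and Heath-Brown \cite{hb}. For families of positive generic rank see \cite{sil98}, and for the full family $E_D$ see \cite{ddfw}.

\subsection{Two subfamilies of analytic rank at least $3$}
We work with the binary forms
\[
G_1=u^4+v^4,\qquad G_2=S^2,\qquad\text{where}\quad S=3(2u^2-v^2)(u^2+v^2)(u^2-2v^2).
\]
Neither has a zero in $\PP^1(\Q)$. The two points on $E_{G_1}$ used below are well known (see for instance \cite{sp}), and the sextic $S$ comes from the method of Rubin--Silverberg \cite{rs}. We verify independence by pulling back differentials, following Stewart--Top \cite{st}.

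\begin{lem}\label{points}
For $j=1,2$, the curve $E_{G_j(t,1)}$ has rank at least $2$ over $\Q(t)$. The Jacobian of the genus $2$ curve $C:w^2=S(t,1)$ is isogenous over $\Q$ to $E_1\times E_1$.
\end{lem}

\begin{proof}
The curve $y^2=x^3-(t^4+1)x$ contains the points $(-t^2,t)$ and $(-1,t^2)$. Over the function field of $w^4=t^4+1$, the map $(x,y)\mapsto(x/w^2,y/w^3)$ identifies this curve with $E_1$. The two points become the morphisms
\[
(t,w)\mapsto(-t^2/w^2,\ t/w^3),\qquad (t,w)\mapsto(-1/w^2,\ t^2/w^3)
\]
to $E_1$. Since $dw=t^3\,dt/w^3$, they pull $dx/y$ back to $-2\,dt/w^3$ and $2t\,dt/w^3$. These differentials are linearly independent, and the pullback of an invariant differential is additive in the morphism. Hence the points are independent.

The curve $E_{G_2(t,1)}$ has the model $S(t,1)y^2=x^3-x$, which contains the points
\[
\left(\frac{2t^2-1}{3},\ \frac29\right),\qquad
\left(\frac{2-t^2}{3t^2},\ \frac{2}{9t^3}\right).
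\]
Under $(x,y)\mapsto(x,wy)$ they become morphisms $C\to E_1$ defined over $\Q$, which pull $dx/y$ back to $6t\,dt/w$ and $-6\,dt/w$. These form a basis of the regular differentials on $C$. So the points are independent, and the induced map $\operatorname{Jac}C\to E_1\times E_1$ is an isogeny.
\end{proof}

To fix the root number, set
\[
I_1=\{(u,v)\in\Z^2:\ u,v\text{ odd}\},\qquad
I_2=\{(u,v)\in\Z^2:\ u\text{ odd},\ 4\mid v\}.
\]

\begin{cor}\label{three}
Let $j\in\{1,2\}$. For all $(u,v)\in I_j$ with $0<v<u/2$, apart from those on finitely many lines through the origin, $\ran(E_{G_j(u,v)})$ is odd and at least $3$.
\end{cor}

\begin{proof}
Since $4\mid\deg G_j$, the curve $E_{G_j(u,v)}$ is isomorphic to the fibre of $E_{G_j(t,1)}$ at $t=u/v$. The polynomial $G_j(t,1)$ is not a fourth power in $\overline\Q(t)$, so Theorem \ref{spec} applies. With Lemma \ref{points}, it shows that the rank is at least $2$ outside finitely many values of $u/v$. Then $\ran\ge2$ by \eqref{eq:gzk}, and it remains to show that the root number is $-1$.

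Let $j=1$. Odd fourth powers are $1$ modulo $16$, so the fourth-power-free part $D$ of $u^4+v^4$ is $2$ modulo $16$. After dividing $u$ and $v$ by their greatest common divisor, we see that $-1$ is a square modulo every odd prime factor of $D$. Theorem \ref{root}(1) applies.

Let $j=2$. Then
\[
S(u,v)=6\,(u^2-v^2/2)(u^2+v^2)(u^2-2v^2),
\]
and the three factors in parentheses are positive and congruent to $1$ modulo $8$. So the squarefree part of $S(u,v)$ is positive and congruent to $6$ modulo $8$. Theorem \ref{root}(2) applies.
\end{proof}

\section{Overview of the method and the congruent number case}

\subsection{Averages}
Let $G\in\Z[u,v]$ be a binary form whose degree is a positive multiple of $4$. By \eqref{eq:inv}, the function $\varphi_p(z)=A_p(G(z))$ on $\F_p^2$ satisfies
\begin{equation}\label{eq:proj}
\varphi_p(0)=0,\qquad \varphi_p(\lambda z)=\varphi_p(z)\quad(\lambda\in\F_p^\times).
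\end{equation}
We may therefore define
\[
m_p=\sum_{z\in\PP^1(\F_p)}\varphi_p(z),\qquad
n_p=\sum_{z\in\PP^1(\F_p)}\varphi_p(z)^2 .
\]
The Hasse bound gives $m_p\ll p^{3/2}$ and $n_p\ll p^2$.

\begin{defi}
We say that $G$ has \emph{type} $(\nu,r)$ if it has exactly $\nu$ distinct zeros in $\PP^1(\overline\Q)$, none of them rational, and as $x\to\infty$
\begin{equation}\label{eq:type}
\sum_{p\le x}\frac{m_p\log p}{p^2}=(-r+o(1))\log x,\qquad
\sum_{p\le x}\frac{n_p\log p}{p^3}=(1+o(1))\log x .
\end{equation}
\end{defi}

The first sum is of the kind introduced by Nagao \cite{nag} to detect the generic rank. We shall evaluate it directly for $G_1$ and $G_2$.

Fix a nonzero, nonnegative $W\in C_c^\infty(\R^2)$ supported in the region $0<v<u/2<1/2$, and let $I$ be $I_1$ or $I_2$. Thus $I$ is a union of residue classes modulo $4$, is stable under multiplication by odd integers, and does not contain $0$. Put
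\[
M(T)=\sum_{z\in I}W(z/T),\qquad
\avg_T R=\frac1{M(T)}\sum_{z\in I}W(z/T)R(z).
\]
We have $M(T)\asymp T^2$ for large $T$. Also $M(T)\ll T^2$ for every $T>0$, because $M(T)=0$ when $T\le1$.

Both theorems rest on the following bound, which is proved in \S\ref{sec:proof}.

\begin{prop}\label{average}
Let $G$ have type $(\nu,r)$, and assume the Riemann Hypothesis for $L(E_{G(z)},s)$ for all $z\in\Z^2\setminus\{0\}$. Then
\[
\limsup_{T\to\infty}\ \avg_T\ran(E_{G(z)})\le \nu+r+\frac12 .
\]
\end{prop}

\subsection{The explicit formula}
For $E=E_D$ put $c_p=a_p(E)$. Put $c_{p^2}=a_p(E)^2-2p$ if $p$ is a prime of good reduction, and $c_{p^2}=a_p(E)^2$ otherwise. With $h(t)=\max(0,1-|t|)$, define
\[
U_k(E,X)=-\sum_{p^k\le X}\frac{c_{p^k}\log p}{p^k}\,h\!\left(\frac{k\log p}{\log X}\right)\qquad(k=1,2).
\]
We use two standard consequences of the Riemann Hypothesis.

\begin{prop}\label{rh}
Suppose that $L(E,s)$ satisfies the Riemann Hypothesis. Then for $X\ge2$, with absolute implied constants,
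\begin{align}
\ran(E)\log X&\le\log N_E+2U_1(E,X)+2U_2(E,X)+O(1),\label{eq:explicit}\\
\sum_{p\le X}\frac{a_p(E)\log p}{p}&\ll\log^3(N_EX).\label{eq:primes}
\end{align}
\end{prop}

\begin{proof}
Inequality \eqref{eq:explicit} is the explicit formula for the test function $h$, with the nonnegative contribution of the noncentral zeros discarded; see \cite{br,hb} or \cite[\S3.2]{nac}. By \cite[Theorem 5.15]{ik}, after estimating the higher prime powers trivially,
\[
\sum_{p\le x}\frac{a_p(E)\log p}{\sqrt p}\ll\sqrt x\,\log^2(N_Ex).
\]
Partial summation gives \eqref{eq:primes}.
\end{proof}

We record two elementary facts. Splitting the sum at $p=\log(3|D|)$ shows that
\begin{equation}\label{eq:bad}
\sum_{p\mid D}\frac{\log p}{\sqrt p}\ll\sqrt{\log(3|D|)}\qquad(D\ne0).
\end{equation}
Moreover, if $\sum_{p\le x}b_p=(c+o(1))\log x$, then partial summation gives
\begin{equation}\label{eq:partial}
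\sum_{p^k\le X}b_p\,h\!\left(\frac{k\log p}{\log X}\right)=\left(\frac{c}{2k}+o(1)\right)\log X .
\end{equation}

\subsection{The case of the congruent number family}

\begin{lem}\label{type2}
The form $G_2$ has type $(6,2)$.
\end{lem}

\begin{proof}
The sextic $S$ has six distinct zeros, none of them rational. Write $a_p=a_p(E_1)$, so that $\varphi_p(z)=a_p\leg{S(z)}{p}$. By Lemma \ref{points}, for all large $p$,
\[
\sum_{z\in\PP^1(\F_p)}\leg{S(z)}{p}=\#C(\F_p)-p-1=-2a_p .
\]
Hence $m_p=-2a_p^2$ and $n_p=(p+O(1))a_p^2$. By \eqref{eq:cm}, $a_p^2=2p+\pi^2+\bar\pi^2$ when $p\equiv1\pmod4$, and $a_p=0$ otherwise. Hecke's theorem on the equidistribution of the angles of Gaussian primes then gives
\[
\sum_{p\le x}\frac{a_p^2\log p}{p^2}=(1+o(1))\log x,
\]
and both parts of \eqref{eq:type} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
Apply Proposition \ref{average} to $G_2$ and $I_2$. The resulting bound $17/2$ is smaller than $9$. Hence, for large $T$, there are $\gg T^2$ pairs $z\in I_2$ with $W(z/T)>0$ and $\ran(E_{G_2(z)})<9$. By Corollary \ref{three}, all but $O(T)$ of them have analytic rank $3$, $5$ or $7$.

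For fixed squarefree $d$, the curve $dw^2=S(t,1)$ has genus $2$, so it has finitely many rational points by Faltings's theorem. A given isomorphism class therefore accounts for only $O_d(T)$ of these pairs, and infinitely many classes must occur.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Setup}
Let $G$ be as in Proposition \ref{average}. The next lemma is \cite[Lemma 4.1]{nac}, stated for an arbitrary function satisfying \eqref{eq:proj}.

\begin{lem}\label{fourier}
For $\xi\in\Z^2$ we have
\[
\sum_{z\in\F_p^2}\varphi_p(z)e_p(\xi\cdot z)=p\,\varphi_p(\xi^\perp)-m_p+p\,m_p\mathbf 1_{\xi\equiv0\ (\mathrm{mod}\ p)} .
\]
\end{lem}

\begin{proof}
Group the nonzero $z$ according to the line $\ell$ that they span. The function $\varphi_p$ is constant on $\ell\setminus\{0\}$. The sum of $e_p(\xi\cdot z)$ over this set is $p-1$ if $\xi$ is orthogonal to $\ell$, and $-1$ otherwise. If $\xi\not\equiv0$, the only orthogonal line is the one spanned by $\xi^\perp$. If $\xi\equiv0$, every line is orthogonal and $\varphi_p(\xi^\perp)=0$.
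\end{proof}

Put $\kappa(\xi)=\sum_{a\in I\bmod4}e_4(\xi\cdot a)$. This is bounded, and $\kappa(p\xi)=\kappa(\xi)$ because multiplication by $p$ permutes the classes of $I$ modulo $4$. Poisson summation modulo $4$ gives
\begin{equation}\label{eq:mass}
M(T)=\frac{T^2}{16}\sum_{\xi\in\Z^2}\kappa(\xi)\,\widehat W\!\left(\frac{T\xi}{4}\right)\qquad(T>0).
\end{equation}

\begin{lem}\label{poisson}
For every $p$ and every $T>0$,
\[
\sum_{z\in I}W(z/T)\varphi_p(z)=\frac{m_p}{p}M(T)-m_pM(T/p)
+\frac{T^2}{16p}\sum_{\xi\ne0}\kappa(\xi)\,\widehat W\!\left(\frac{T\xi}{4p}\right)\varphi_p(\xi^\perp).
\]
\end{lem}

\begin{proof}
Write the classes modulo $4p$ as $z=pa+4b$, with $a\in(\Z/4\Z)^2$ and $b\in\F_p^2$. Then $z\in I$ if and only if $a\in I$, and $\varphi_p(z)=\varphi_p(b)$ by \eqref{eq:proj}. By Poisson summation modulo $4p$, the left-hand side equals
\[
\frac{T^2}{16p^2}\sum_{\xi\in\Z^2}\kappa(\xi)\,\widehat W\!\left(\frac{T\xi}{4p}\right)\sum_{b\in\F_p^2}\varphi_p(b)e_p(\xi\cdot b).
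\]
Insert Lemma \ref{fourier}. The term $p\,\varphi_p(\xi^\perp)$ gives the sum over $\xi\ne0$. The term $-m_p$ gives $-m_pM(T/p)$, by \eqref{eq:mass} with $T/p$ in place of $T$. In the last term write $\xi=p\xi'$. By \eqref{eq:mass} it gives $m_pM(T)/p$.
\end{proof}

\subsection{Key estimates}
Let $T$ be large and set
\[
X=T^2/\log^3T .
\]
For $z$ with $W(z/T)\ne0$, define
\begin{align*}
V_1(z)&=-\sum_{p\le X}\frac{\varphi_p(z)\log p}{p}\,h\!\left(\frac{\log p}{\log X}\right),\\
V_2(z)&=\sum_{p\le\sqrt X}\frac{(2p-\varphi_p(z)^2)\log p}{p^2}\,h\!\left(\frac{2\log p}{\log X}\right).
\end{align*}
These differ from $U_1$ and $U_2$ only at primes dividing $G(z)$. By the Hasse bound and \eqref{eq:bad},
\begin{equation}\label{eq:UV}
U_k(E_{G(z)},X)=V_k(z)+O\bigl(\sqrt{\log T}\bigr)\qquad(k=1,2).
\end{equation}

\begin{lem}\label{V1}
Under the hypotheses of Proposition \ref{average}, $\avg_TV_1=\left(\frac r2+o(1)\right)\log X$.
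\end{lem}

\begin{proof}
Apply Lemma \ref{poisson} for each $p\le X$. By \eqref{eq:type} and \eqref{eq:partial}, its first term contributes
\[
-\sum_{p\le X}\frac{m_p\log p}{p^2}\,h\!\left(\frac{\log p}{\log X}\right)=\left(\frac r2+o(1)\right)\log X
\]
to $\avg_TV_1$. Since $m_p\ll p^{3/2}$ and $M(T/p)\ll T^2/p^2$, its second term contributes $\ll\sum_pp^{-3/2}\log p\ll1$.

The third term contributes $\ll\sum_{\xi\ne0}|R_\xi|$, where
\[
R_\xi=\sum_{p\le X}\frac{\varphi_p(\xi^\perp)\log p}{p}\,g_\xi(p),\qquad
g_\xi(x)=\frac1x\,h\!\left(\frac{\log x}{\log X}\right)\widehat W\!\left(\frac{T\xi}{4x}\right).
\]
As $G$ has no rational zero, $E_{G(\xi^\perp)}$ is an elliptic curve. Its conductor is $O(|\xi|^{O(1)})$, and it satisfies the Riemann Hypothesis by assumption. Thus \eqref{eq:primes} and \eqref{eq:bad} give
\[
\sum_{p\le x}\frac{\varphi_p(\xi^\perp)\log p}{p}\ll\log^3(|\xi|X)\qquad(2\le x\le X).
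\]
We have $g_\xi(X)=0$. Since $\widehat W$ is a Schwartz function, $g_\xi'(x)\ll x^{-2}(1+T|\xi|/x)^{-4}$ on $[2,X]$. Partial summation yields
\[
R_\xi\ll\log^3(|\xi|X)\int_2^X\left(1+\frac{T|\xi|}{x}\right)^{-4}\frac{dx}{x^2}.
\]
For $2\le x\le X$ we have
\[
\sum_{\xi\ne0}\log^3(|\xi|X)\left(1+\frac{T|\xi|}{x}\right)^{-4}\ll\frac{x^2}{T^2}\log^3X .
\]
Indeed, if $x\le T$ the sum is $\ll(x/T)^4\log^3X$. If $x>T$, split it into the range $|\xi|\le x/T$ and dyadic ranges beyond. It follows that
\[
\sum_{\xi\ne0}|R_\xi|\ll\frac{X\log^3X}{T^2}\ll1. \qedhere
\]
\end{proof}

For quartic twists the square of the Frobenius trace varies with the curve, so the prime squares must be averaged too.

\begin{lem}\label{V2}
If $G$ has type $(\nu,r)$, then $\avg_TV_2=\left(\frac14+o(1)\right)\log X$.
\end{lem}

\begin{proof}
Only primes $p\le\sqrt X\le T$ occur. For these, the sum of $W(z/T)$ over any one class modulo $4p$ is $\widehat W(0)T^2/(4p)^2+O(T/p)$. The function $\varphi_p^2$ is bounded by $4p$, and its mean over $\F_p^2$ is $(p-1)n_p/p^2=n_p/p+O(1)$. Hence
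\[
\avg_T\varphi_p^2=\frac{n_p}{p}+O\!\left(1+\frac{p^2}{T}\right).
\]
The error terms contribute $O(1)$ to $\avg_TV_2$, so
\[
\avg_TV_2=\sum_{p\le\sqrt X}\left(\frac{2\log p}{p}-\frac{n_p\log p}{p^3}\right)h\!\left(\frac{2\log p}{\log X}\right)+O(1).
\]
By Mertens's theorem and \eqref{eq:type}, formula \eqref{eq:partial} applies with $c=1$ and $k=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{average}]
The product of the distinct irreducible factors of $G$ has degree $\nu$. So \eqref{eq:cond} gives $\log N_{E_{G(z)}}\le2\nu\log T+O(1)$ whenever $W(z/T)\ne0$. Average \eqref{eq:explicit}, using \eqref{eq:UV} and Lemmas \ref{V1} and \ref{V2}. We obtain
\[
\avg_T\ran(E_{G(z)})\le\frac{2\nu\log T}{\log X}+r+\frac12+o(1),
\]
and $\log X\sim2\log T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{lem}\label{type1}
The form $G_1=u^4+v^4$ has type $(4,2)$.
\end{lem}

\begin{proof}
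If $p\equiv3\pmod4$, then $m_p=n_p=0$. Let $p\equiv1\pmod4$. The equation $t^4=y$ has $1+\chi(y)+\chi^2(y)+\chi^3(y)$ solutions in $\F_p$. Counting the point at infinity separately, we get
\[
\sum_{z\in\PP^1(\F_p)}\chi(G_1(z))=1+\sum_{j=1}^3\sum_{y\bmod p}\chi^j(y)\chi(1+y)=1+\sum_{j=1}^3\chi^j(-1)J(\chi^j,\chi).
\]
The term $j=3$ equals $-1$, because $J(\bar\chi,\chi)=-\chi(-1)$. The terms $j=1$ and $j=2$ both equal $-\pi$ by \eqref{eq:cm}. The sum is therefore $-2\pi$, and \eqref{eq:cm} gives
\[
m_p=(-2\bar\pi)\pi+(-2\pi)\bar\pi=-4p .
\]
Next, for $p\nmid D$ we have $A_p(D)^2=2p+\leg Dp(\pi^2+\bar\pi^2)$. The Hasse bound for the curve $w^2=t^4+1$ then gives $n_p=2p^2+O(p^{3/2})$. Both parts of \eqref{eq:type} now follow from
\[
\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ 4)}}\frac{\log p}{p}=\frac12\log x+O(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G=G_1$ and $I=I_1$. By Proposition \ref{average} and Lemma \ref{type1},
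\[
\avg_T\ran(E_{G_1(z)})\le\frac{13}2+o(1).
\]
Let $\delta_T$ be the weighted proportion of pairs with analytic rank $3$ or $5$. By Corollary \ref{three}, all but $O(T)$ of the other pairs have analytic rank at least $7$. Thus $3\delta_T+7(1-\delta_T)\le13/2+o(1)$, that is,
\[
\delta_T\ge\frac18-o(1).
\]
So for all large $T$ there are $\gg T^2$ pairs of odd integers $0<u,v<T$ with $\ran(E_{u^4+v^4})\in\{3,5\}$.

It remains to count isomorphism classes. Only $O(T^2/B)$ pairs have $\gcd(u,v)>B$. Choosing a large constant $B$ and dividing by the greatest common divisor, we are left with $\gg T^2$ coprime pairs having the same property.

Suppose that $k^4\mid u^4+v^4$ for such a pair. Then $k$ is odd, $k\le2T$, and $u\equiv\lambda v\pmod{k^4}$ for one of the $O_\epsilon(k^\epsilon)$ roots $\lambda$ of $\lambda^4\equiv-1\pmod{k^4}$. A lattice of index $k^4$ contains $O(T^2/k^4+1)$ coprime pairs in $[0,T]^2$. Hence the number of coprime pairs for which this happens with some $k>K$ is
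\[
\ll_\epsilon\sum_{K<k\le2T}k^\epsilon\left(\frac{T^2}{k^4}+1\right)\ll\frac{T^2}{K^2}+T^{1+\epsilon},
\]
where we take $0<\epsilon<1/2$. For a large constant $K$, there remain $\gg T^2$ pairs with $u^4+v^4=k^4D$, where $k\le K$ and $D$ is fourth-power-free.

Each $D$ arises from $O_\epsilon(T^\epsilon)$ of these pairs, by the divisor bound for representations as a sum of two squares. Distinct values of $D$ give nonisomorphic curves. We have thus found $\gg_\epsilon T^{2-\epsilon}$ isomorphism classes, each of conductor $O(T^8)$ by \eqref{eq:cond}. Taking $T$ to be a small constant multiple of $Y^{1/8}$ completes the proof.
\end{proof}

\begin{reml}
If Lemmas \ref{V1} and \ref{V2} held for $X=T^\theta$, the bound for the average analytic rank in this family would be $8/\theta+5/2$. Excluding the value $5$ in this way requires $\theta>16/5$. The argument above stops at $\theta=2$, where the primes become as large as the number of parameter pairs.
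\end{reml}

\end{document}
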